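\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eL}{\mathcal L}
\newcommand{\mH}{\mathcal H}
\newcommand{\mW}{\mathcal W}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\Ft}{\mathfrak t}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\tp}{\mathsf T}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\BA}{\mathbf{Bad}}
\newcommand{\ov}{\overline}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Lagrange equality spectra and homoclinic values]{Rational-translation Lagrange equality spectra via homoclinic Markov values}
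\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tseng's theorem on the Lagrange constants shared by all the translates $x+j/Q$ of a real number $x$. Every assertion is obtained with its original constants: the Hall ray and its dense level sets, the scaling law, the ranges of positive and full Hausdorff dimension, the compact set of full dimension below $2Q\sqrt3$, and the empty low spectrum. The proof uses one closed set $\mH$ of Markov values, which does not depend on $Q$. A single elementary construction places $Q\mH$ in the equality spectrum. Below $\sqrt{12}$, the set $\mH$ contains the classical Lagrange spectrum up to a set of small dimension, and this gives the scaling law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\|\cdot\|$ be the distance to the nearest integer and, for irrational $x$, let $k(x):=\limsup_{q\to\infty}(q\|qx\|)^{-1}$ be the {\em Lagrange constant} of $x$. Write $\BA:=\{x: k(x)<\infty\}$ and $\eL(A):=\{k(x):x\in A\}$, so that $\eL(\BA)$ is the classical Lagrange spectrum. For $F\subset\QQ$, put
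\begin{gather*}
E_F:=\{x\in\BA: k(x+r)=k(x)\text{ for all } r\in F\},\\
d_F(t):=\dim_H\bigl(\eL(E_F)\cap(-\infty,t)\bigr),\qquad d_{\cl}(t):=\dim_H\bigl(\eL(\BA)\cap(-\infty,t)\bigr).
\end{gather*}
Two constants appear below: $\Ft_1:=\inf\{t:d_{\cl}(t)=1\}=3.334\ldots$ \cite[Theorem~2.1]{MMPV} and $s_*:=(1+2\sqrt2+\sqrt5)/2=3.032\ldots$. Our purpose is to give a simpler proof of the following result.

\begin{theo}[Tseng {\cite[Theorem~1.1]{Ts}}]\label{thm:main}
Fix an integer $Q\ge2$ with largest prime factor $p_Q$, and put $F:=\frac1Q\ZZ$. Then
\begin{enumerate}[label=(\roman*)]
\item $[4\sqrt2\,Q,\infty)\subset\eL(E_F)$,
\item $d_F(t)=1$ whenever $t\ge Q\Ft_1$,
\item $d_F(t)\ge d_{\cl}(t/Q)$ whenever $t\ge Qs_*$,
\item $d_F(t)>0$ whenever $t>3Q$,
\item $\eL(E_F)\cap(-\infty,p_Q)=\emptyset$.
\end{enumerate}
In addition,
\begin{enumerate}[label=(\alph*)]
\item $\{x\in E_F:k(x)=t\}$ is dense in $\RR$ whenever $t\ge4\sqrt2\,Q$,
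\item for each $\varepsilon>0$, the set $\eL(E_F)\cap(2Q\sqrt3-\varepsilon,2Q\sqrt3)$ has a compact subset of Hausdorff dimension $1$,
\item if $Q=p$ is prime, then $[4\sqrt2\,p,\infty)\subset\eL(E_F)\subset[p,\infty)$ and $p\le\inf\eL(E_F)\le3p$.
\end{enumerate}
\end{theo}
\begin{proof}
Combine Theorem~\ref{thm:transfer} with Proposition~\ref{prop:hall} for (i) and (a), with Proposition~\ref{prop:scaling} for (ii) and (iii), with Proposition~\ref{prop:positive} for (iv), and with Proposition~\ref{prop:compact} for (b). Part (v) follows from Proposition~\ref{prop:low} with $p=p_Q$. Part (c) follows from (i), (iv), and (v).
\end{proof}

The companion result on the sets $E_F$ comes from the same construction. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theo}[Tseng {\cite[Theorem~1.2]{Ts}}]\label{thm:sets}
For each $Q\geq 2$, the set $E_{\frac1Q\ZZ}$ has Hausdorff dimension $1$ in every nonempty open interval. The set $E_\QQ$ is empty.
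\end{theo}
\begin{proof}
Let $p\to\infty$ in Proposition~\ref{prop:low} and $M\to\infty$ in Proposition~\ref{prop:thick}.
\end{proof}

\begin{rema}
The version of Theorem~\ref{thm:main} for $\delta$-badly approximable numbers \cite[Theorem~6.1]{Ts} follows, as it does there, by restricting the range of $k$.
\end{rema}

Our proof is organized around one set. Let $\Fm$ denote the Markov value of a bi-infinite sequence (Section~\ref{sec:prelim}), and let $\ov c$ denote an infinite run of the digit $c$. Define the set of {\em homoclinic values}
\[
\mH:=[3,\infty)\cap\text{closure of }\bigl\{\Fm(\ov c\,w\,\ov c): c\in\{1,2\},\ w\text{ a finite word over }\NN\bigr\},
\]
and put $d_\mH(s):=\dim_H(\mH\cap(-\infty,s))$.

\begin{theo}\label{thm:transfer}
Let $Q\ge2$ and $F:=\frac1Q\ZZ$. For every $\lambda\in\mH$, the set $\{x\in E_F:k(x)=Q\lambda\}$ is dense in $\RR$. In particular, $Q\mH\subset\eL(E_F)$ and $d_F(t)\ge d_\mH(t/Q)$ for all $t$.
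\end{theo}

We prove this in Section~\ref{sec:steer}. The study of $\mH$ in Sections~\ref{sec:dim} and~\ref{sec:hall} then involves no congruences.

This separation is the first simplification. In \cite{Ts}, each Cantor set must satisfy height, dimension, and congruence conditions together. That requires three versions of steering, subalphabets on which a cocycle is trivial, and a return-word construction of transitive alphabets. We need only one steering construction and neither kind of alphabet. The second simplification is in the scaling law: we bound the dimension of the classical values that $\mH$ misses, instead of rebuilding the classical spectrum from complete shifts. Finally, two matrix identities replace the prime-by-prime proof of transitivity, and the inequality $\|Qz\|\le Q\|z\|$ replaces the analysis of matched and unmatched convergents. Several other ideas are taken from \cite{Ts} and from earlier work, and we credit them where they occur. No result of \cite{Ts} is assumed.

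\subsection{Preliminaries}\label{sec:prelim}
The facts in this subsection are standard; see \cite{CF}. For $\theta\in\NN^\ZZ$, let
\[
f_n(\theta):=[\theta_n;\theta_{n+1},\ldots]+[0;\theta_{n-1},\theta_{n-2},\ldots],\qquad \Fm(\theta):=\sup_{n\in\ZZ}f_n(\theta).
\]
We write $w^\tp$ for the reversal of a word or sequence $w$. Reversal preserves $\Fm$. The {\em $R$-window} of $\theta$ at $n$ is the word $\theta_{n-R}\cdots\theta_{n+R}$. If $\theta$ and $\theta'$ have the same $R$-window at $n$ and $n'$, respectively, then
\begin{equation}\label{eq:window}
|f_n(\theta)-f_{n'}(\theta')|\le\epsilon_R:=2^{2-R}.
\end{equation}
Note that an $R$-window cannot meet two subwords separated by $2R$ or more digits. Clearly,
\begin{equation}\label{eq:small}
f_n(\theta)<3\quad\text{if }\theta_n=1\text{ or }\theta_{n-1}\theta_n\theta_{n+1}=222.
\end{equation}
Since $[0;\ov1]+[0;2,\ov1]=1=[0;\ov2]+[0;1,1,\ov2]$, it follows that
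\begin{equation}\label{eq:three}
\Fm(\ov c\,b\,\ov c)\le3\quad\text{for } c\in\{1,2\},\ b\in X_*:=\{11,22\}.
\end{equation}

Let $y=[a_0;a_1,a_2,\ldots]$ have convergents $p_n/q_n$, and put $\theta^y:=\ov1a_1a_2\cdots$ with $a_n$ in position $n$. Perron's formula gives
\begin{equation}\label{eq:perron}
\frac1{q_n|q_ny-p_n|}=f_{n+1}(\theta^y)+o(1),\qquad k(y)=\limsup_{n\to\infty}f_n(\theta^y).
\end{equation}
With $M_{a_1\cdots a_n}:=M_{a_1}\cdots M_{a_n}$, we also have
\begin{equation}\label{eq:matrix}
\begin{pmatrix}p_n\\q_n\end{pmatrix}=U^{a_0}M_{a_1\cdots a_n}\begin{pmatrix}0\\1\end{pmatrix},\qquad U:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad M_a:=\begin{pmatrix}0&1\\1&a\end{pmatrix}.
\end{equation}

The {\em continuant} $\Fq(w)$ of a word $w$ is the denominator of $[0;w]$. The numbers $[0;w,\ldots]$ fill an interval of length at most $\Fq(w)^{-2}$, and the length of $w$ is $O(1+\log\Fq(w))$. For words $v,w$ and a digit $a$,
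\begin{equation}\label{eq:cont}
\begin{gathered}
\Fq(w^\tp)=\Fq(w),\qquad \Fq(vw)\le2\Fq(v)\Fq(w),\\ \Fq(vw)\le\Fq(vaw)\le(a+2)\Fq(vw).
\end{gathered}
\end{equation}

\subsection{Gauss-Cantor sets}
By an {\em alphabet} we mean a finite set $X$ of at least two words, none a prefix of another. Let $X^n$ and $X^\NN$ be the sets of $n$-fold and of one-sided infinite concatenations of its elements. Let $\Sigma(X)$ be the compact set of all shifts of bi-infinite concatenations. Put
\[
K(X):=\{[0;\alpha]:\alpha\in X^\NN\},\quad \Delta(X):=2\dim_HK(X),\quad \Fh(X):=\max_{\Sigma(X)}f_0,
\]
and $C_M:=K(\{1,\ldots,M\})$. We quote two results about these sets, both of which are also used in \cite{Ts}.

The first is the {\em pressure formula} \cite[Chapter~5]{Fal}. As $n\to\infty$, the sum
\[
Z_n(X,u):=\sum_{w\in X^n}\Fq(w)^{-u}
\]
grows exponentially if $0\le u<\Delta(X)$ and decays exponentially if $u>\Delta(X)$. By \eqref{eq:cont}, $Z_n(X,u)\ge\bigl(\sum_{w\in X}(2\Fq(w))^{-u}\bigr)^n$, and hence
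\begin{equation}\label{eq:criterion}
\sum_{w\in X}(2\Fq(w))^{-u}\ge1\implies\Delta(X)\ge u.
\end{equation}
In particular, $\Delta(X)>0$.

The second is {\em Moreira's dimension formula} \cite[Section~2 and Proposition~1]{Mor}. If $g,g'$ are real M\"obius transformations with no pole in $[0,1]$, then
\begin{equation}\label{eq:moreira}
\dim_H\bigl(g(K(X))+g'(K(X))\bigr)=\min(1,\Delta(X)).
\end{equation}

\section{Steering on a constant background}\label{sec:steer}
This section proves Theorem~\ref{thm:transfer}. As in \cite[Lemma~4.3]{Ts}, we join long words by strings of the blocks $11$ and $22$ that control the convergents modulo $Q$. (An earlier use of such joining words is cited in \cite[Section~4]{Ts}. Scaling a Lagrange constant by means of a single congruence class also occurs in \cite[Section~3]{DDOW}.) The new point is to spread the blocks apart with long constant runs that are trivial modulo $Q$. By \eqref{eq:three}, the joining words then have height at most $3$ in the limit, so one construction serves for every $\lambda\in\mH$.

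\subsection{Transitivity}
The projective form of the next lemma is \cite[Proposition~3.8]{Ts}. Behind our proof is a fact from Cohn's approach to Markov's theory \cite{Co}: $M_{11}$ and $M_{22}$ generate the commutator subgroup of the modular group, which has one cusp. We check directly what we need.

\begin{lemm}\label{lem:trans}
For any primitive vectors $\xi,\eta\in\ZZ^2$, there are $b_1,\ldots,b_r\in X_*$, with $r\le Q^4$, such that $M_{b_1\cdots b_r}\xi\equiv\eta\pmod Q$.
\end{lemm}
\begin{proof}
Let $S:=M_{11}=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and $T:=M_{22}=\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$, and let $G$ be the group they generate modulo $Q$. Since $|G|\le Q^4$, each element of $G$ is a product of at most $Q^4$ factors $S$ and $T$. The identities
\[
USU^{-1}=\begin{pmatrix}2&1\\1&1\end{pmatrix}=ST^{-1}S,\qquad UTU^{-1}=\begin{pmatrix}3&4\\2&3\end{pmatrix}=ST^{-1}S^2
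\]
show that $U$ normalizes the finite group $G$. Thus $G\langle U\rangle$ is a group. It contains the reductions of $U$ and $SU^{-1}=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and therefore the reduction of $\SL(2,\ZZ)$. As $U$ fixes $e:=\binom10$, the orbit $Ge=G\langle U\rangle e$ contains the reduction of every primitive vector.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}\label{sec:construction}
Choose $c\in\{1,2\}$ and words $w_1,w_2,\ldots$ with $\Fm(\ov c\,w_i\,\ov c)\to\lambda$. After padding $w_i$ with digits $c$, we can write $w_i=u_iv_i$ so that, in $\ov c\,w_i\,\ov c$, the value of $f_n$ at the first digit of $v_i$ also tends to $\lambda$. Let $N$ be the order of $M_c$ modulo $Q$, and let $z_i:=c^{Ni}$ be a run of $Ni$ digits $c$. Then $M_{z_i}$ is the identity modulo $Q$.

We build $y=[a_0;a_1,a_2,\ldots]$ in stages, starting from an arbitrary finite initial segment. At stage $i$, let $P\in\GL(2,\ZZ)$ be the matrix in \eqref{eq:matrix} of the digits chosen so far. By Lemma~\ref{lem:trans}, there are $b_1,\ldots,b_r\in X_*$ with
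\[
M_{b_1\cdots b_r}M_{u_i}\begin{pmatrix}0\\1\end{pmatrix}\equiv P^{-1}\begin{pmatrix}-i\\1\end{pmatrix}\pmod Q.
\]
Append the word
\[
z_i\,b_1\,z_i\,b_2\cdots z_i\,b_r\,z_i\,u_iv_i\,z_i,
\]
and let $n_i+1$ be the position of the first digit of this $v_i$. By \eqref{eq:matrix}, we have $(p_{n_i},q_{n_i})\equiv(-i,1)\pmod Q$. Together with \eqref{eq:window} and \eqref{eq:perron}, this gives
\begin{equation}\label{eq:marked}
Q\mid p_{n_i}+iq_{n_i},\qquad q_{n_i}|q_{n_i}y-p_{n_i}|\to1/\lambda.
\end{equation}

Fix $R$. Sufficiently far out, an $R$-window of $\theta^y$ meets at most one of the inserted words $b_\ell$ and $w_i$, and its remaining digits equal $c$. Hence \eqref{eq:window} and \eqref{eq:three} give $k(y)\le\max(3,\lambda)+\epsilon_R$. Letting $R\to\infty$, we obtain $k(y)\le\lambda$.

Now let $j\in\ZZ$ and $x_j:=(y+j)/Q$. For every $q\in\NN$, we have $\|qy\|=\|Qqx_j\|\le Q\|qx_j\|$, so $k(x_j)\le Q\lambda$. If $i\equiv j\pmod Q$, then $(p_{n_i}+jq_{n_i})/Q$ is an integer, and so
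\[
\|q_{n_i}x_j\|\le|q_{n_i}y-p_{n_i}|/Q.
\]
By \eqref{eq:marked}, $k(x_j)\ge Q\lambda$. Thus $y/Q\in E_F$ and $k(y/Q)=Q\lambda$. These numbers are dense because the initial segment of $y$ was arbitrary. \qed

\section{The dimension of the set of homoclinic values}\label{sec:dim}

\subsection{Sums of Cantor sets}
All our lower bounds for $d_\mH$ come from the following lemma. It adapts the argument of \cite[Lemma~3]{Mor}, with the maximizing position selected as in \cite[Section~2.3]{Ts}.

\begin{lemm}\label{lem:local}
Let $X$ be an alphabet containing a word made only of ones. Suppose that $\lambda:=\Fm(\ov1\,w\,\ov1)>\max(3,\Fh(X))$ for some word $w$. Then every neighborhood of $\lambda$ contains a compact subset of $\mH$ of dimension $\min(1,\Delta(X))$.
\end{lemm}
\begin{proof}
Take any $R$ with $\lambda-\epsilon_R>\max(3,\Fh(X)+\epsilon_R)$. For $\alpha,\beta\in X^\NN$, let
\[
\theta=\theta(\alpha,\beta):=\beta^\tp\,1^{2R}\,w\,1^{2R}\,\alpha,
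\]
with $w$ in a fixed place. Let $I$ be the finite set of positions whose $R$-windows meet this $w$. At these positions, $\theta$ has the same windows as $\ov1\,w\,\ov1$, whose Markov value is attained inside $w$ by \eqref{eq:small}. Every other window of $\theta$ occurs, up to reversal, in an element of $\Sigma(X)$. So \eqref{eq:window} gives
\[
\Fm(\theta)=\max_{n\in I}f_n(\theta)\in[\lambda-\epsilon_R,\lambda+\epsilon_R].
\]
In particular, $\Fm(\theta)$ is continuous in $(\alpha,\beta)$. The sequences ending in $\ov1$ are dense in $X^\NN$, so all these values lie in $\mH$.

The finitely many closed sets $\{\Fm(\theta)=f_n(\theta)\}$, $n\in I$, cover $X^\NN\times X^\NN$. One of them has an interior point, and hence contains a product of cylinders $vX^\NN\times v'X^\NN$. The values of the corresponding $f_n$ on this product form a compact set $g(K(X))+g'(K(X))$, where $g,g'$ are M\"obius transformations with no pole in $[0,1]$. Now apply \eqref{eq:moreira}, and recall that $R$ can be arbitrarily large.
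\end{proof}

\subsection{Compact sets below $\sqrt{12}$ and below $s_*$}
The next proposition gives Theorem~\ref{thm:main}(b), and also the lower bound needed for the scaling law.

\begin{prop}\label{prop:compact}
Let $(Y,s)$ be either $(\{1,2\},\sqrt{12})$ or $(X_*,s_*)$. If $0<u<\Delta(Y)$ and $\varepsilon>0$, then $\mH\cap(s-\varepsilon,s)$ has a compact subset of dimension at least $\min(1,u)$. In particular, $\mH\cap(\sqrt{12}-\varepsilon,\sqrt{12})$ has a compact subset of dimension $1$, and $d_\mH(s_*)\ge\min(1,\Delta(X_*))$.
\end{prop}
\begin{proof}
For $Y=\{1,2\}$, the maximum of $f_0$ on $\Sigma(Y)$ is $2+2[0;1,2,1,2,\ldots]=\sqrt{12}$, and only an alternating sequence attains it. For $Y=X_*$, a value $f_0\ge3$ has the form $2+x+1/(2+x')$ with $x,x'\in K(X_*)$. The largest and smallest points of $K(X_*)$ are $[0;\ov1]$ and $[0;\ov2]$. So the maximum is $s_*$, attained only when $x=[0;\ov1]$ and $x'=[0;\ov2]$. In both cases, $\Fh(Y)=s$, and every maximizing sequence has an infinite tail in which $11$ does not occur.

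It follows that the alphabets $X_n:=\{11v:v\in Y^n\}$ satisfy $\Fh(X_n)<s$ for all $n$. Each of them contains a word made only of ones. Fix $n$ with $Z_n(Y,u)\ge8^u$. Since $\Fq(11v)\le4\Fq(v)$, we have $\Delta(X_n)\ge u$ by \eqref{eq:criterion}.

Let $w\in Y^m$ be a central piece of a maximizing sequence, so long that
\[
\lambda:=\Fm(\ov1\,w\,\ov1)>\max(3,\,s-\varepsilon,\,\Fh(X_n)).
\]
As $\ov1\,w\,\ov1\in\Sigma(X_m)$, we also have $\lambda<s$. Apply Lemma~\ref{lem:local} with $X=X_n$. For the last assertions, take $u=1$ in the first case, which is allowed because $\dim_HC_2>1/2$ \cite{Go}, and let $u\to\Delta(X_*)$ in the second.
\end{proof}

\subsection{Positive dimension above $3$}

\begin{prop}\label{prop:positive}
We have $d_\mH(s)>0$ for every $s>3$.
\end{prop}
\begin{proof}
Let $\lambda_n:=\Fm(\ov1\,22\,1^{2n+1}\,22\,\ov1)$. Evaluating at the second digit $2$ gives
\[
\lambda_n\ge2+[0;2,\ov1]+[0;1^{2n+1},2,2,\ov1]>2+[0;2,\ov1]+[0;\ov1]=3.
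\]
By \eqref{eq:window} and \eqref{eq:three}, we have $\lambda_n\le3+\epsilon_n$, and likewise $\Fh(X)\le3+\epsilon_R$ for $X:=\{1,\,22\,1^{2R}\}$. Choose $n$ with $\lambda_n<s$, then $R$ with $3+\epsilon_R<\lambda_n$. Lemma~\ref{lem:local} applies, and $\Delta(X)>0$.
\end{proof}

\subsection{Exceptional values and the scaling law}
We now show that $\mH$ misses only a small part of the classical spectrum below $\sqrt{12}$. The underlying principle is that a set of sequences either connects to a prescribed tail or branches in a restricted way. It comes from work on the difference of the Markov and Lagrange spectra \cite{MM,MMPV}, and is applied to the tail $\ov1$ in \cite[Section~3]{MV}. Its form for the pairs $11$ and $22$, and the device of deleting forced digits, are from \cite[Lemmas~3.12 and~3.13]{Ts}. We apply them directly to the recurrent words of a single number.

Let $\lambda=k(y)\in[3,\sqrt{12}]$. The digits of $y$ are eventually at most $3$. They are then eventually at most $2$, since a late digit $3$ would give $f_n(\theta^y)>3+\frac14+\frac14>\sqrt{12}$. Let $\mW$ be the set of words occurring infinitely often in the expansion of $y$. Its elements are words over $\{1,2\}$, and each extends in both directions within $\mW$. By \eqref{eq:window} and \eqref{eq:perron}, for any sequence $\theta$,
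\begin{equation}\label{eq:recurrent}
f_n(\theta)\le\lambda+\epsilon_R\quad\text{if the $R$-window of $\theta$ at $n$ lies in }\mW.
\end{equation}
Call a word $w$ a {\em right exit} if $\mW$ contains $w1$, $w2$, and at least one of $w12$ and $w21$. Call it a {\em left exit} if $\mW$ contains $1w$, $2w$, and at least one of $21w$ and $12w$.

\begin{lemm}\label{lem:exit}
If there are right exits and left exits of every length, then $\lambda\in\mH$.
\end{lemm}
\begin{proof}
Fix $R$, a right exit $w$, and a left exit $w'$, both of length $2R$. Put $c:=1$ if $w12\in\mW$, and $c:=2$ otherwise. We have
\[
[1;2,\ldots]<[1;\ov1]<[2;\ldots]\qquad\text{and}\qquad[1;\ldots]<[2;\ov2]<[2;1,\ldots].
\]
So there are infinite sequences $\alpha,\beta$ such that $[0;\ov c]$ lies between $[0;\alpha]$ and $[0;\beta]$, and all subwords of $w\alpha$ and $w\beta$ lie in $\mW$. Define $c'$ from $w'$ symmetrically.

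Choose a segment $v$ of the expansion of $y$ that begins with $w'$, ends with $w$, and contains the $R$-window at some $n$ with $f_n(\theta^y)>\lambda-\epsilon_R$. Take it so far out that all its subwords of length $2R+1$ lie in $\mW$. We claim that $\theta:=\ov{c'}\,v\,\ov c$ satisfies $\Fm(\theta)\le\lambda+\epsilon_R$.

The positions whose windows lie inside $v$ are covered by \eqref{eq:recurrent}. By symmetry, it remains to treat the positions $n>-R$, where $v$ is indexed to end at $0$. For $n\ge2$, use \eqref{eq:small}. For $-R<n\le1$, the quantity $f_n(\ov{c'}\,v\,\gamma)$ is a monotone function of $[0;\gamma]$. Hence
\[
f_n(\theta)\le\max\bigl(f_n(\ov{c'}\,v\,\alpha),\,f_n(\ov{c'}\,v\,\beta)\bigr)\le\lambda+\epsilon_R,
\]
because the two windows in question are subwords of $w\alpha$ and $w\beta$. This proves the claim.

To make the two ends agree, reflect: let $\theta':=\ov{c'}\,v\,c^{2R}\,v^\tp\,\ov{c'}$. Each $R$-window of $\theta'$ occurs in $\theta$ or in $\theta^\tp$, and $\theta'$ contains $v$. Thus $|\Fm(\theta')-\lambda|\le2\epsilon_R$. Let $R\to\infty$.
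\end{proof}

A {\em rule} $\rho$ of order $N$ assigns to each $w\in\{1,2\}^N$ one of the three sets $\{1\}$, $\{2\}$, $X_*$. Let $\Sigma_\rho$ consist of the sequences in $\{1,2\}^\ZZ$ in which each occurrence of each such $w$ is immediately followed by an element of $\rho(w)$.

\begin{lemm}\label{lem:rule}
For every rule $\rho$, we have $\dim_Hf_0(\Sigma_\rho)\le\Delta(X_*)$.
\end{lemm}
\begin{proof}
Fix $u>\Delta(X_*)$ and let $B$ be large. We count the subwords $w$ of elements of $\Sigma_\rho$ that have $\Fq(w)\le4B$. After its first $N$ digits, the rule cuts $w$, from left to right, into forced digits and pairs from $X_*$, with possibly half a pair at the end. Let $v$ be the concatenation of the complete pairs. Then $w$ is determined by $v$ together with the length, the first $N$ digits, and the last digit of $w$. The length is $O(\log B)$. Deleting digits does not increase continuants, so $\Fq(v)\le4B$. The number of possible $v$ is therefore at most $(4B)^u\sum_{n\ge0}Z_n(X_*,u)=O(B^u)$. So there are $O(B^u\log B)$ words $w$.

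For $\theta\in\Sigma_\rho$, take the shortest words $\theta_1\cdots\theta_a$ and $\theta_{-b}\cdots\theta_{-1}$ with continuants at least $B$. By \eqref{eq:cont}, both continuants are at most $4B$. These two words and $\theta_0$ confine $f_0(\theta)$ to an interval of length $2B^{-2}$. Hence $f_0(\Sigma_\rho)$ is covered by $O(B^{2u}\log^2B)$ such intervals, and its dimension is at most $u$.
\end{proof}

\begin{prop}\label{prop:scaling}
We have
\begin{equation}\label{eq:exceptional}
\dim_H\bigl\{\lambda\in\eL(\BA)\setminus\mH:\lambda\le\sqrt{12}\bigr\}\le\Delta(X_*).
\end{equation}
Consequently, $d_\mH(s)\ge d_{\cl}(s)$ for $s\ge s_*$, and $d_\mH(s)=1$ for $s\ge\Ft_1$.
\end{prop}
\begin{proof}
By Markov's theorem \cite[Chapter~1]{CF}, the part of $\eL(\BA)$ below $3$ is countable. So let $\lambda=k(y)\in[3,\sqrt{12}]\setminus\mH$. A suitable limit $\theta$ of shifts of $\theta^y$ satisfies $f_0(\theta)=\lambda$ and has all its subwords in $\mW$. By Lemma~\ref{lem:exit}, for some $N$ there is no right exit of length $N$, or no left exit of length $N$.

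In the first case, each word of length $N$ in $\mW$ either has a unique next digit within $\mW$, or can be continued only by $11$ and $22$. Thus $\theta\in\Sigma_\rho$ for some rule $\rho$. In the second case, the same holds for the reflection of $\theta$ about position $0$, which has the same value of $f_0$. There are countably many rules, so Lemma~\ref{lem:rule} gives \eqref{eq:exceptional}.

By Proposition~\ref{prop:compact}, the set in \eqref{eq:exceptional} has dimension at most $d_\mH(s_*)$. For $s_*\le s\le\sqrt{12}$, we therefore have
\[
d_{\cl}(s)\le\max\bigl(d_\mH(s),d_\mH(s_*)\bigr)=d_\mH(s).
\]
For $s>\sqrt{12}$, Proposition~\ref{prop:compact} gives $d_\mH(s)=1$. Finally, $\Ft_1>s_*$, and $d_{\cl}(\Ft_1)=1$ because $d_{\cl}$ is continuous \cite[Theorem~1]{Mor}.
\end{proof}

\section{A Hall ray of homoclinic values}\label{sec:hall}
This section uses Hall's theorem \cite{Hal} that $C_4+C_4=[\sqrt2-1,\,4\sqrt2-4]$. The case distinction for a central digit $5$ follows \cite[Lemma~4.2]{Ts}.

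\begin{prop}\label{prop:hall}
We have $[4\sqrt2,\infty)\subset\mH$.
\end{prop}
\begin{proof}
Consider sequences $\theta$ with $\theta_0\ge5$ and all other digits at most $4$. We claim that
\begin{equation}\label{eq:hall}
\Fm(\theta)\le\max\bigl(f_0(\theta),4\sqrt2\bigr).
\end{equation}
By symmetry, it suffices to bound $f_n(\theta)$ for $n\ge1$. If $\theta_0\ge6$, then $f_n(\theta)<6<f_0(\theta)$. If $\theta_0=5$ and $\theta_1=1$, then
\[
f_n(\theta)<4+\tfrac56+\tfrac67<5+\tfrac12+\tfrac15<f_0(\theta).
\]
Suppose that $\theta_0=5$ and $\theta_1\ge2$. Then $f_1(\theta)<4+1+\frac15<4\sqrt2$. The convex hull $J=[(\sqrt2-1)/2,\,2\sqrt2-2]$ of $C_4$ is mapped into itself by $x\mapsto1/(a+x)$ for $a=1,2,3,4$. It contains $[0;\theta_1,5,\theta_{-1},\ldots]$, which lies in $[\frac5{21},\frac12]$. Hence $f_n(\theta)\le4+2\max J=4\sqrt2$ for $n\ge2$. This proves \eqref{eq:hall}.

Now let $\lambda\ge4\sqrt2$. The interval $C_4+C_4$ has length greater than $1$, and $\lambda>5+(\sqrt2-1)$. So $\lambda=f_0(\theta)$ for some $\theta$ as above. Applying \eqref{eq:window} and \eqref{eq:hall} to its truncations gives $|\Fm(\ov1\,\theta_{-R}\cdots\theta_R\,\ov1)-\lambda|\le\epsilon_R$ for all $R$.
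\end{proof}

\section{Low spectra and the dimension of $E_F$}
The first proposition of this section completes the proof of Theorem~\ref{thm:main}. Its argument is Tseng's \cite[Proposition~5.3]{Ts}.

\begin{prop}\label{prop:low}
For $x$ irrational and $p$ prime, $\max_{0\le j<p}k(x+j/p)\ge p$.
\end{prop}
\begin{proof}
Consecutive convergents have coprime denominators, so infinitely many convergents $a/q$ of $px$ have $p\nmid q$. For each of them, some $j\in\{0,\ldots,p-1\}$ satisfies $p\mid a+jq$. Then $q\|q(x+j/p)\|\le q|qpx-a|/p<1/p$. One value of $j$ occurs infinitely often.
\end{proof}

The second proposition is needed only for Theorem~\ref{thm:sets}, where it is combined with Jarn\'ik's theorem \cite{Ja} that $\dim_HC_M\to1$. We insert free digits in the manner of \cite[proof of Theorem~2]{Mor}.

\begin{prop}\label{prop:thick}
For all $M,Q\ge2$ and every nonempty open interval $I$, we have $\dim_H(E_{\frac1Q\ZZ}\cap I)\ge\dim_HC_M$.
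\end{prop}
\begin{proof}
Run the construction of Section~\ref{sec:construction} with $\lambda:=\Fh(\{1,\ldots,M\})>3$ and $c=1$, taking the $w_i$ to be growing central pieces of a maximizing sequence. Fix an initial segment that forces $y/Q\in I$, and choose the blocks $b_1,\dots,b_r$ as a function of $i$ and $P$. Since $r\le Q^4$, stage $i$ appends at most $L_i$ digits, where $L_i$ does not depend on $P$.

Before stage $i$, insert an arbitrary word $t_i$ over $\{1,\ldots,M\}$ of length $i(L_1+\cdots+L_i)$. This assigns a number $y(\zeta)$ to each $\zeta=[0;t_1,t_2,\ldots]\in C_M$. Its digits are eventually at most $M$, so $k(y(\zeta))\le\lambda$. Moreover, \eqref{eq:marked} still holds. As before, $y(\zeta)/Q\in E_{\frac1Q\ZZ}\cap I$.

Suppose that the longest common prefix of $\zeta$ and $\zeta'$ has length $n$. The longest common prefix of $y(\zeta)$ and $y(\zeta')$ is obtained from it by inserting $o(n)$ bounded digits. By \eqref{eq:cont}, this multiplies the continuant by $e^{o(n)}$. For numbers with bounded digits, the distance is comparable to the inverse square of the continuant of the longest common prefix. So for each $\varepsilon>0$ there is $\kappa>0$ with $|y(\zeta)-y(\zeta')|\ge\kappa|\zeta-\zeta'|^{1+\varepsilon}$ on $C_M$. Hence $\dim_Hy(C_M)\ge\dim_HC_M$.
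\end{proof}

\begin{thebibliography}{99}

\bibitem{Co} H.~Cohn, \emph{Approach to Markoff's minimal forms through modular functions}, Ann. of Math. (2) \textbf{61} (1955), 1--12.

\bibitem{CF} T.~W. Cusick and M.~E. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem{DDOW} B.~Dong, S.~Dupont, E.~M. O'Dorney, and W.~T. Waitkus, \emph{Raney transducers and the lowest point of the $p$-Lagrange spectrum}, arXiv:2409.15480.

\bibitem{Fal} K.~Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.

\bibitem{Go} I.~J. Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem{Hal} M.~Hall, Jr., \emph{On the sum and product of continued fractions}, Ann. of Math. (2) \textbf{48} (1947), 966--993.

\bibitem{Ja} V.~Jarn\'ik, \emph{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. \textbf{36} (1928--29), 91--106.

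\bibitem{MM} C.~Matheus and C.~G. Moreira, \emph{Fractal geometry of the complement of Lagrange spectrum in Markov spectrum}, Comment. Math. Helv. \textbf{95} (2020), 593--633.

\bibitem{MMPV} C.~Matheus, C.~G. Moreira, M.~Pollicott, and P.~Vytnova, \emph{Hausdorff dimension of Gauss--Cantor sets and two applications to classical Lagrange and Markov spectra}, Adv. Math. \textbf{409} (2022), 108693.

\bibitem{Mor} C.~G. Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. (2) \textbf{188} (2018), 145--170.

\bibitem{MV} C.~G. Moreira and C.~C. Silva Villamil, \emph{Concentration of dimension in extremal points of left-half lines in the Lagrange spectrum}, arXiv:2309.14646.

\bibitem{Ts} J.~Tseng, \emph{An arithmetic theory of simultaneous rational-translation Lagrange equality spectra}, arXiv:2611.27825.

\end{thebibliography}
\end{document}
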